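\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[A Gap in the Weak Type Exponents of Rare Bases]{A Gap in the Weak Type Exponents of Rare Bases in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25}
\keywords{maximal functions, differentiation basis, Hilbert cubes}

\begin{abstract}
Let $\B$ be a translation invariant collection of axis-parallel boxes in $\R^3$, and let $\alpha(\B)$ be the infimum of those $\beta\ge0$ for which the maximal operator $M_\B$ has weak type $L(\log L)^\beta$. We prove that
$$\alpha(\B)\in\{0,1\}\cup[\alpha_*,2],$$
where $\alpha_*$ is the exponent of one explicit basis and $1.31<\alpha_*\le 3/2$. The bases with $\alpha(\B)\le1$ are exactly those whose set of shapes omits some member of a fixed sequence of Hilbert cubes. We also show that a homothecy invariant basis can have a non-integer exponent, and that the exponents are dense in an interval ending at $2$.
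\end{abstract}

\maketitle

\section{Introduction}

Our subject is the range of weak type estimates that can be sharp for a maximal operator formed with axis-parallel boxes. By a \emph{basis} we mean a nonempty translation invariant collection $\B$ of such boxes in $\R^n$, and we put
$$M_\B f(x)=\sup_{x\in R\in\B}\frac1{|R|}\int_R|f|.$$
If $\phi$ is nondecreasing on $[0,\infty)$ and $\phi(0)=0$, we say that $M_\B$ has \emph{weak type $\phi$} when, for some $C$ and all $f$ and $\lambda>0$,
$$|\{M_\B f>\lambda\}|\le C\int_{\R^n}\phi\left(\frac{C|f|}{\lambda}\right).$$
For $\phi(t)=t(1+\log^+t)^\beta$ we speak of weak type $L(\log L)^\beta$. The infimum of such $\beta\ge0$ is the \emph{critical exponent} $\alpha(\B)$. The basis of all boxes gives the strong maximal operator, which has weak type $L(\log L)^{n-1}$ \cite{guzman,cf}. Thus $0\le\alpha(\B)\le n-1$.

A program going back to Zygmund asks how much is gained by passing to a smaller, or \emph{rare}, basis. C\'ordoba \cite{cordoba} and Soria \cite{soria} found large classes of bases in $\R^3$ with weak type $L\log L$. In the plane Stokolos \cite{s88} gave a complete answer.

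\begin{prop}\label{p1}
If $\B$ is a basis in $\R^2$, then either $M_\B$ has weak type $(1,1)$, or it has weak type $L\log L$ and no weak type $\phi$ with $\phi$ convex and $\phi(t)=o(t\log t)$.
\end{prop}

Dmitrishin, Hagelstein and Stokolos \cite{dhs} raised the problem of extending this to $\R^3$. The expected answer was formulated in \cite{hs}.

\begin{conjecture}[Hagelstein and Stokolos; now disproven]\label{c1}
For every basis in $\R^n$ the sharp weak type is $L(\log L)^k$ for some integer $k$.
\end{conjecture}

The conjecture was verified for a number of families in \cite{dm,dhs,hs,hos,gauvan}. Recently Martikainen \cite{mart}, building on work of Rey \cite{rey}, proved Zygmund's conjecture for boxes with one side a monotone function of the others. In the same paper he refuted Conjecture \ref{c1}.

\begin{prop}\label{p2}
There is a basis in $\R^3$ whose sharp weak type is $L\log L\log\log L$.
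\end{prop}

This basis still has critical exponent $1$. It is therefore natural to ask which exponents occur, and whether any of the discreteness in Proposition \ref{p1} survives in $\R^3$. We show that there is a second gap, immediately above $1$, and we identify the bases on either side of it.

The \emph{spectrum} of a basis $\B$ in $\R^3$ is the set of $w\in\Z^3$ such that $\B$ contains a box whose $i$-th side length lies in $(2^{-w_i-1},2^{-w_i}]$ for $i=1,2,3$. We order $\Z^3$ coordinatewise. Let $v_1,v_2,\dots$ be the sequence of period three that begins with
$$v_1=(0,1,-1),\qquad v_2=(-1,0,1),\qquad v_3=(1,-1,0),$$
and form the Hilbert cubes
$$Q_m=\Big\{\sum_{j=1}^m\epsilon_j2^{j-1}v_j:\epsilon_j\in\{0,1\}\Big\},\qquad Q=\bigcup_{m\ge0}Q_m.$$
A set $W\subset\Z^3$ \emph{contains a copy} of $Q_m$ if there is a map $\psi:Q_m\to W$ such that
$$q_i<q_i'\ \Longrightarrow\ \psi(q)_i<\psi(q')_i\qquad(q,q'\in Q_m,\ i=1,2,3).$$
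Let $\B_*$ consist of all boxes with side lengths $2^{-q_1},2^{-q_2},2^{-q_3}$, where $q\in Q$, and put $\alpha_*=\alpha(\B_*)$. Finally, let $r=1.6956\ldots$ be the real root of $r^3=r^2+2$, and put $\alpha_0=\log2/\log r=1.312\ldots$.

\begin{thm}\label{t1}
Let $\B$ be a basis in $\R^3$ with spectrum $W$.
\begin{enumerate}
\item[(i)] If the antichains in $W$ have bounded size, then $M_\B$ has weak type $(1,1)$.
\item[(ii)] Suppose that $W$ has arbitrarily large antichains but, for some $m$, contains no copy of $Q_m$. Then $M_\B$ has weak type $L(\log L)^{1+\varepsilon}$ for every $\varepsilon>0$, and no weak type $\phi$ with $\phi(t)=o(t\log t)$.
\item[(iii)] Suppose that $W$ contains a copy of every $Q_m$. Then every weak type of $M_\B$ is a weak type of $M_{\B_*}$, and $M_\B$ has no weak type $\phi$ with $\phi(t)=o(t(\log t)^{\alpha_0})$.
\end{enumerate}
Moreover $\alpha_0\le\alpha_*\le3/2$. Hence $\alpha(\B)\in\{0,1\}\cup[\alpha_*,2]$, and $\alpha_*$ is the least critical exponent greater than $1$.
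\end{thm}

For example, weak type $L(\log L)^{1.3}$ always improves to weak type $L(\log L)^{1+\varepsilon}$. By Proposition \ref{p2}, the $\varepsilon$ in (ii) cannot be removed. The criterion in (i) is due to Stokolos \cite{s05}; the main new assertion is the upper bound in (ii).

The second theorem deals with the homothecy invariant case of Conjecture \ref{c1}, which was singled out in \cite{hs}, and shows that there are no gaps near $2$.

\begin{thm}\label{t2}
\textup{(a)} There is a homothecy invariant basis $\B$ in $\R^3$ with $\alpha_*\le\alpha(\B)\le3/2$.

\textup{(b)} For some $\delta_0>0$, the critical exponents of bases in $\R^3$ are dense in $[2-\delta_0,2]$.
\end{thm}

We do not determine the exact value of $\alpha_*$, whether the exponents fill $[\alpha_*,2]$, or whether there is a similar gap when $n\ge4$.

The lower bounds, in Section 2, use the crystallization method of \cite{s88,dhs}. In Section 3 we reduce upper bounds to a finite covering problem. A reduction of endpoint estimates to counting, under hypotheses that forbid patterns of containment, appears in \cite{mart}. The additional ingredient here is a majorant whose logarithm is almost supermodular as a function of the shape of a box. Its construction is a nonlinear relative of Rubio de Francia's algorithm \cite{rdf}, and the inequality it satisfies is a pointwise analogue of the submodularity of entropy. In Section 4 we estimate the covering numbers; the cubes are built there by pigeonhole doubling, as in Erd\H{o}s \cite{erdos}. Section 5 contains the proofs of the theorems.

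\section{Crystallization and Lower Bounds}

For $w\in\Z^3$ let $R_w(x)$ be the dyadic box containing $x$ with side lengths $2^{-w_i}$. We call $w$ its \emph{shape}. Let $f_w(x)$ be the average of $f$ over $R_w(x)$, and put $M_Wf=\sup_{w\in W}|f|_w$.

If $W$ is the spectrum of $\B$, then $M_\B$ and $M_W$ have the same weak types. Indeed, let $R\in\B$ correspond to $w\in W$. It meets at most eight dyadic boxes of shape $w$. If $|f|$ has average greater than $\lambda$ on $R$, it has average greater than $\lambda/64$ on one of these, whose triple contains $R$. Conversely, a dyadic box of shape $w$ is, up to a null set, the union of eight translates of $R$, and one of them carries at least an eighth of its integral. The $L^2$ bound for the strong maximal operator now compares the level sets in both directions.

We therefore work with $M_W$ and write $\alpha(W)$. Translating $W$ amounts to dilating the coordinate axes, and changes neither weak types nor their constants.

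\begin{lem}\label{l1}
Let $P\subset\Z^3$ lie in a cube of side $L$. Suppose that $\psi:P\to W$ satisfies $\psi(p')_i-\psi(p)_i\ge L$ whenever $p_i<p_i'$. Then $M_P$ has every weak type that $M_W$ has, with the same constant.
\end{lem}

\begin{proof}
Translate so that $\min_pp_i=\min_p\psi(p)_i=0$ for each $i$. Then $M_P$ and $M_{\psi(P)}$ act separately on the dyadic unit cubes, and it suffices to consider $f\ge0$ supported in $[0,1)^3$.

Fix $i$. Let $0=a_1<\dots<a_n$ be the values of $p_i$, put $a_{n+1}=\infty$, and let $m_l=\max\{\psi(p)_i:p_i=a_l\}$. Define $\pi_i:[0,1)\to[0,1)$ as follows: the binary digits of $\pi_i(y)$ in the places $(a_l,a_{l+1}]$ are those of $y$ in the places $(m_l,m_l+a_{l+1}-a_l]$. The first $\psi(p)_i$ digits of $y$ determine the first $p_i$ digits of $\pi_i(y)$, and are independent of the others.

Hence $\pi=\pi_1\times\pi_2\times\pi_3$ preserves measure, and $(f\circ\pi)_{\psi(p)}=f_p\circ\pi$. So $(M_Pf)\circ\pi\le M_W(f\circ\pi)$.
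\end{proof}

\begin{lem}\label{l2}
Suppose that for each large integer $k$ there is a set $P_k\subset\Z^3$ of at least $ck^\beta$ points that lies in a cube of side $k$ and in a plane $w_1+w_2+w_3=\sigma$. If the operators $M_{P_k}$ have weak type $\phi$ with a common constant, then $\phi(t)\gtrsim t(\log t)^\beta$ for large $t$.
\end{lem}

\begin{proof}
Translate $P_k$ into $[0,k]^3$ and let $E=[0,2^{-k-\sigma})\times[0,2^{-k})^2$. For $p\in P_k$ the box $R_p(0)$ contains $E$ and has volume $8^k|E|$. The octants $\prod_i[2^{-p_i-1},2^{-p_i})$ of these boxes are disjoint. Testing on $\chi_E$ with $\lambda=8^{-k}/2$ gives $ck^\beta8^{k-1}\le C\phi(2C8^k)$. The claim follows because $\phi$ is nondecreasing.
\end{proof}

Call a sequence $\omega$ of positive integers \emph{admissible} if
\begin{equation}\label{adm}
\omega_j>\sum_{1\le l<j,\ l\not\equiv i}\omega_l\qquad\text{whenever } i\not\equiv j\pmod 3.
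\end{equation}
Define $Q_m^\omega$ and $Q^\omega$ by using $\omega_j$ in place of $2^{j-1}$. The order of two points in the $i$-th coordinate is decided by the largest $j\not\equiv i$ at which their digits differ. It is therefore the same in $Q_m^\omega$ as in $Q_m$.

\begin{lem}\label{l3}
Suppose that $W$ contains a copy of every $Q_m$ and that $M_W$ has weak type $\phi$. Then $M_{Q^\omega}$ has weak type $\phi$ for every admissible $\omega$, and $\phi(t)\gtrsim t(\log t)^{\alpha_0}$ for large $t$.
\end{lem}

\begin{proof}
Let $\psi$ be a copy of $Q_{m+3s}$, and let $q,q'\in Q_m$ satisfy $q_i<q_i'$. Add to $8^sq$ any subsum of those vectors $2^{j-1}v_j$, $j\le3s$, whose $i$-th coordinate is positive. This produces $2^s$ points of $Q_{m+3s}$ with distinct $i$-th coordinates in $[8^sq_i,8^sq_i')$. Hence $\psi(8^sq')_i-\psi(8^sq)_i\ge2^s$. Since $s$ is arbitrary, Lemma \ref{l1} applies to $Q_m^\omega$. Letting $m\to\infty$ gives the first claim.

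Now define $\omega_j$ recursively as the least positive integer satisfying \eqref{adm}. For the two classes $i\not\equiv j$, the sum of $r^{l}$ over \emph{all} integers $l<j$ with $l\not\equiv i$ equals
$$r^j\,\frac{r+1}{r^3-1}\qquad\text{or}\qquad r^j\,\frac{r^2+1}{r^3-1}=r^j.$$
Each of these sums includes $l=0$ or $l=-1$. By induction, $\omega_j\le1+2(r^j-r^{-1})\le2r^j$. So $Q_m^\omega$ consists of $2^m$ points of the plane $w_1+w_2+w_3=0$ in a cube of side $O(r^m)$, and Lemma \ref{l2} applies with $\beta=\alpha_0$.
\end{proof}

\section{Height Functions and Preliminary Weak Type Estimates}

Let $\Gamma$ be a product of three finite intervals of integers. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. A \emph{height function} is a nondecreasing function $g:\Gamma\to[0,\infty)$ such that
\begin{equation}\label{sup}
g(u)+g(v)\le g(u\vee v)+g(u\wedge v)+1\qquad(u,v\in\Gamma).
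\end{equation}
We use \eqref{sup} in the following form. Suppose that $u\le v$ have the same $i$-th coordinate, and that $u',v'$ are obtained by raising this coordinate by the same amount. Then
\begin{equation}\label{inc}
g(u')-g(u)\le g(v')-g(v)+1.
\end{equation}

A set $A\subset\Gamma$ is \emph{low} if $g\le1$ on $A$. For $t\ge1$, a set $B$ is \emph{$t$-small} if $g(\vee B)\le7t$, where $\vee B$ is the coordinatewise maximum of $B$. Let $N(A,g)$ be the least number of $1$-small sets that cover $A$.

\begin{lem}\label{l4}
Let $B$ be low, let $g(\vee B)\le T$, and let $s\ge1$. With at most $T/s$ cuts on each axis, the part of $\Gamma$ below $\vee B$ can be divided into cells so that $g\le7s$ on every cell that meets $B$. In particular, a low $t$-small set is a union of at most $(8t/s)^3$ sets that are $s$-small, for $1\le s\le t$.
\end{lem}

\begin{proof}
Let $\tau_i(a)$ be the value of $g$ at the point obtained from $\vee B$ by changing the $i$-th coordinate to $a$. Divide the $i$-th axis according to the value of $\lfloor\tau_i/s\rfloor$. Pass from a point of $B$ to the top corner of its cell, one coordinate at a time. By \eqref{inc}, the height of that corner is at most $1+3(s+1)\le7s$.
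\end{proof}

For a class of finite subsets of $\Z^3$, let $N(K)$ be the supremum of $N(A,g)$ over all $\Gamma$, all height functions $g<K$ on $\Gamma$, and all low sets $A$ in the class. The \emph{covering exponent} of the class is
$$\kappa=\limsup_{K\to\infty}\frac{\log^+N(K)}{\log K}.$$
By Lemma \ref{l4} it is at most $3$. We write $\kappa(W)$ for the covering exponent of the class of finite subsets of $W$.

\begin{prop}\label{p3}
For every nonempty $W\subset\Z^3$ we have $\alpha(W)\le\kappa(W)$.
\end{prop}

The height functions come from the next lemma. Fix a positive integer $D$ and let $\Gamma=\{0,\dots,D\}^3$. A \emph{step function} is a function on $[0,1)^3$ that is constant on the dyadic cubes of side $2^{-D}$. Write $M=M_\Gamma$. Doob's inequality in each variable gives $\|M\|_{L^p\to L^p}\le(p')^3$.

\begin{lem}\label{l5}
There are absolute constants $k_0$ and $C$ with the following property. Let $k\ge k_0$ be an integer, and let $h$ be a step function with $1\le h\le2^k$. Then there is a step function $F$ with
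$$h\le F\le2^k,\qquad\int(F-1)\le2\int(h-1),$$
such that, whenever $F(x)\le2^{k/2}$, the function $G_x(w)=\min_{R_w(x)}F$ satisfies
$$G_x(u)\,G_x(v)\le k^C\,G_x(u\vee v)\,G_x(u\wedge v)\qquad(u,v\in\Gamma).$$
\end{lem}

\begin{proof}
For a step function $F$ with $1\le F\le2^k$, put $m(F)=\int(F-1)$ and
$$T_{12}F=\max_{0\le a,b\le D}\frac{F_{(a,D,D)}\,F_{(D,b,D)}}{(M^2F)_{(a,b,D)}},$$
where $M^2=M\circ M$. Define $T_{13}$ and $T_{23}$ by permuting the coordinates. We claim that
\begin{equation}\label{mass}
\int(MF-2)_+\lesssim k^3m(F),\qquad\int(T_{ij}F-4)_+\lesssim k^3m(F).
\end{equation}
For the first bound, note that $(MF-2)_+\le(M(F-1))^p$, and take $p=1+1/k$.

For the second, let $t_1\ge2$ and $t_2,t_3\ge1$ be powers of two, all at most $2^k$. Let $Z$ be the set of points at which, for some $a$ and $b$,
$$F_{(a,D,D)}\ge t_1,\qquad F_{(D,b,D)}\ge t_2,\qquad(M^2F)_{(a,b,D)}\le t_3.$$
Fix $x_2$ and $x_3$, and let $L$ be the dyadic interval of length $2^{-D}$ containing $x_3$. Let $I$ be a maximal dyadic interval on which $F(\cdot,x_2,x_3)$ has average at least $t_1$.

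Suppose that $x_1\in I$ and $x\in Z$. Then $R_{(a,b,D)}(x)=I_{x_1}\times J_{x_1}\times L$ with $I_{x_1}\subset I$. On this box, $M^2F$ is at least the average of $MF$ over $I\times J_{x_1}\times L$, so that average is at most $t_3$. Also $MF\ge t_2$ on $\{x_1\}\times J_{x_1}\times L$. The intervals $J_{x_1}$ all contain $x_2$; let $J$ be the smallest. Averaging $MF$ over $I\times J\times L$ shows that these $x_1$ occupy at most a fraction $t_3/t_2$ of $I$.

The intervals $I$ are disjoint, and $|I|\le\frac2{t_1}\int_I(F-1)$. Integrating in $x_2$ and $x_3$, we obtain
$$|Z|\le\frac{2t_3}{t_1t_2}\,m(F).$$
A quotient in $T_{12}F$ with $F_{(a,D,D)}<2$ is at most $2MF$. Therefore
$$T_{12}F\le2MF+\sum_{t_1,t_2,t_3}\frac{8t_1t_2}{t_3}\chi_Z.$$
The sum has at most $(k+1)^3$ terms, and \eqref{mass} follows.

Let $\eta=ck^{-3}$ with $c$ a small absolute constant, and define
$$\Psi(F)=\min\big(2^k,\ \max(h,\ \eta MF,\ \eta T_{12}F,\ \eta T_{13}F,\ \eta T_{23}F)\big).$$
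By \eqref{mass}, $m(\Psi(F))\le m(h)+\frac12m(F)$. So $\Psi$ maps the set of step functions with $1\le F\le2^k$ and $m(F)\le2m(h)$ into itself. This set is compact, convex and finite dimensional, and $\Psi$ is continuous. Brouwer's theorem gives a fixed point $F$. It satisfies $F\ge h$ and
$$\eta MF\le F,\qquad\min(2^k,\eta T_{ij}F)\le F.$$
In particular $M^2F\le\eta^{-2}F$, and $G_x(w)\le F_w(x)\le\eta^{-1}G_x(w)$.

Fix $x$ with $F(x)\le2^{k/2}$ and write $G=G_x$. Let $a\le a'$, $b\le b'$ and $l$ lie in $\{0,\dots,D\}$. At every point $y$ of $R=R_{(a',b',l)}(x)$ we have
$$F_{(a,D,D)}(y)\ge G(a,b',l),\qquad F_{(D,b,D)}(y)\ge G(a',b,l).$$
The average of $F_{(a,b,D)}$ over $R$ is $F_{(a,b,l)}(x)$. So $(M^2F)_{(a,b,D)}\le2\eta^{-3}G(a,b,l)$ on at least half of $R$. Use $F\ge\min(2^k,\eta T_{12}F)$ on that half, and average over $R$. This gives
$$G(a',b',l)\ge\min\left(\eta2^{k-1},\ \frac{\eta^5}4\cdot\frac{G(a,b',l)\,G(a',b,l)}{G(a,b,l)}\right).$$
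If $k_0$ is large, then $G\le F(x)<\eta2^{k-1}$, so the second entry is the minimum.

This proves the required inequality for $u$ and $v$ that agree in one coordinate. In any incomparable pair, one point exceeds the other in exactly one coordinate. The general case follows by applying the special case twice, once for each remaining coordinate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Fix $\beta>\kappa(W)$. We first show that, for large $k$,
\begin{equation}\label{bdd}
|\{M_Wf>1\}|\lesssim k^\beta(\log k)^3\int f\qquad\text{if }0\le f\le2^{k/8}.
\end{equation}
It suffices to estimate the union of finitely many dyadic boxes, with shapes in $W$, on which $f$ has average greater than $1$. After a dilation, which does not change $\kappa(W)$, we may treat each dyadic unit cube separately and assume that the shapes lie in $\Gamma$.

Following C\'ordoba and Fefferman \cite{cf}, go through the boxes in any order, and select a box $R$ if the part $E_R$ not covered by previously selected boxes has measure at least $|R|/2$. Let $\sigma=\sum|R|$ and $n=\sum\chi_R$, summed over the selected boxes. The original union lies in $\{M\chi_{\{n\ge1\}}\ge1/2\}$, so it has measure $O(\sigma)$.

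The sets $E_R$ are disjoint, so $\int n\varphi\le2\int_{\{n\ge1\}}M\varphi$ for $\varphi\ge0$. By duality, $\|n\|_q\le2q^3\sigma^{1/q}$ for $q\ge2$. Expanding the exponential, we get $\int(2^{cn^{1/3}}-1)\lesssim\sigma$ for a small absolute $c>0$. Apply Lemma \ref{l5} to
$$h=\min(2^k,2^{cn^{1/3}}).$$
The resulting $F$ satisfies $\int(F-1)\le C_1\sigma$. Discard the selected boxes on which $\min F>1+4C_1$. Their volumes add up to at most $2|\{F>1+4C_1\}|\le\sigma/2$.

Let $E=\{F>2^{k/2}\}$, so that $|E|\lesssim2^{-k/2}\sigma$. For $x\notin E$, let $A_x\subset W$ be the set of shapes of the remaining boxes that contain $x$, and put
$$g=\frac{\log G_x}{C\log k}.$$
For large $k$ this is a height function, $g<k$, and $A_x$ is low. Hence $A_x$ is covered by $O(k^\beta)$ sets $B\subset A_x$ that are $1$-small.

For such a set $B$ we have $n\ge\#B$ throughout $R_{\vee B}(x)$. Since $G_x<2^k$, it follows that
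$$2^{c(\#B)^{1/3}}\le G_x(\vee B)\le k^{7C}.$$
So $\#B\lesssim(\log k)^3$, and $\#A_x\lesssim k^\beta(\log k)^3$. Summing $|R|\le\int_Rf$ over the remaining boxes gives
$$\sigma\lesssim k^\beta(\log k)^3\int f+2^{k/8}\|n\|_2|E|^{1/2}\lesssim k^\beta(\log k)^3\int f+2^{-k/8}\sigma.$$
For large $k$ the last term can be absorbed, which proves \eqref{bdd}.

For general $f\ge0$, let $f^{(1)}$ be the part of $f$ where $1/2<f\le4$. For $j\ge2$, let $f^{(j)}$ be the part where $2^{2^{j-1}}<f\le2^{2^j}$. Then
$$\{M_Wf>1\}\subset\bigcup_{j\ge1}\{M_W(4j^2f^{(j)})>1\}.$$
Apply \eqref{bdd} to each term with $k$ comparable to $2^j$. Summing gives weak type $L(\log L)^{\beta'}$ for every $\beta'>\beta$.
\end{proof}

\section{Two Bounds for the Covering Exponent}

The next proposition is the core of Theorem \ref{t1}. It cannot be proved by counting incomparable cells in a grid. For example, the $n^3$ points
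$$(l-nj,\ n^2i-l,\ nj-n^2i),\qquad0\le i,j,l<n,$$
form an antichain with only $n^2$ values in each coordinate, but contain no copy of $Q_5$. Indeed, the images of $0$, $(-16,8,8)$ and $(-14,4,10)$ under a copy would have the same index $i$. For fixed $i$, however, the first and third coordinates never both increase.

\begin{prop}\label{p4}
For each $m$, the class of finite sets containing no copy of $Q_m$ has covering exponent at most $1$.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the class contains only the empty set. Let $m\ge1$, and suppose that the covering exponent $\kappa$ exceeds $1$. Name the coordinates so that $v_m=(0,1,-1)$. Choose positive integers $H$, $j_0$, $J$, in this order, with
\begin{equation}\label{par}
\frac4H<\frac{\kappa-1}2,\qquad j_0(\kappa-1)>H2^m,\qquad3j_0<\frac{J(\kappa-1)}2.
\end{equation}
Let $b$ be a large power of two, and put $K=b^J$ and $t_j=b^{J-j}$. All terms $o(1)$ refer to $b\to\infty$. Let $g<K$ be a height function on $\Gamma$, and let $A$ be a low set with no copy of $Q_m$.

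Let $\tau_i(a)$ be the value of $g$ at the top corner of $\Gamma$ with the $i$-th coordinate changed to $a$. For a power of two $d\in[1,K]$, a \emph{slab of width $d$} is a nonempty set $\{a:ld\le\tau_i(a)<(l+1)d\}$, where $l$ is an integer. We regard $d$ as part of the data of the slab. Slabs are intervals. By \eqref{inc}, moving one coordinate within a slab of width $d$ changes $g$ by at most $2d$.

A \emph{piece of stage $j$} is a pair $(B,I)$, where $B\subset A$ is $t_j$-small and $I$ is a slab of width at least $t_j$ containing the first coordinates of $B$. By Lemma \ref{l4}, $A$ is covered by $O(b^{3j_0})$ pieces of stage $j_0$ in which $I$ is the whole axis, of width $K$. For $j_0\le j<J$ we now cover each piece of stage $j$ by pieces of stage $j+1$, apart from certain parts that are set aside.

\medskip\noindent\emph{Step 1: heavy slabs.}
Let $(B,I)$ be a piece of stage $j$, with $I$ of width $d$. Put $u=\vee B$ and $t=t_{j+1}$. Divide $I$ into at most $b^H$ subslabs of width $\max(d/b^H,t)$. Call a subslab \emph{heavy} if it contains the first coordinate of a point of $B$ and the function $a\mapsto g(a,u_2,u_3)$ varies by more than $2t$ on it.

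All heavy subslabs but the last lie below $u_1$, and $g(u)\le7bt$. So there are at most $4b$ of them. A subslab of width $t$ cannot be heavy, so heavy subslabs have width $d/b^H$. By Lemma \ref{l4}, the part of $B$ over a heavy subslab $I'$ splits into $O(b^3)$ sets that are $t$-small. We pair these with $I'$. In this way we get $O(b^4)$ pieces of stage $j+1$, which we call \emph{narrowed}.

\medskip\noindent\emph{Step 2: the rest of the piece.}
If any points of $B$ remain, let $a^*$ be the top of the last subslab they occupy. Then $g(a^*,u_2,u_3)\le7t_j+2t$.

For $i=2,3$, the set $\{a:\tau_i(a)<\lfloor\tau_i(u_i)\rfloor+1\}$ is a union of at most $1+\log_2K$ slabs, by binary expansion. So the remaining points split into $b^{o(1)}$ parts $B'$, each contained in a product of slabs $I\times Y\times Z$. By \eqref{inc},
\begin{equation}\label{corner}
g(a^*,\max Y,\max Z)\le7t_j+2t+4\le14t_j.
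\end{equation}
Let $\overline{B'}$ be obtained from $B'$ by raising the first coordinate of each point to the top of its subslab. These subslabs are not heavy, so \eqref{inc} gives $g\le2+2t\le4t$ on $\overline{B'}$.

Suppose first that $\overline{B'}$ contains no copy of $Q_{m-1}$. Below the corner in \eqref{corner}, $g/(4t)$ is a height function less than $4b$, and $\overline{B'}$ is low for it. By the induction hypothesis, $\overline{B'}$ is covered by $b^{1+o(1)}$ sets that are $4t$-small for $g$, and hence so is $B'$. Applying Lemma \ref{l4}, we cover $B'$ by $b^{1+o(1)}$ sets that are $t$-small. Paired with $I$, these are pieces of stage $j+1$.

Otherwise, fix a copy $\psi$ of $Q_{m-1}$ in $\overline{B'}$ and set $B'$ aside. Give it a \emph{label} consisting of $I$, the number $a^*$, the function $q\mapsto\psi(q)_1$, and the widths of $Y$ and $Z$.

\medskip\noindent\emph{Step 3: the parts set aside.}
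There are at most $2b^j$ slabs $I$ of width at least $t_j$. The number $a^*$ and the $2^{m-1}$ numbers $\psi(q)_1$ are tops of subslabs of $I$. So at most $b^{j+H2^m+o(1)}$ labels occur at stage $j$.

Consider two parts set aside at stage $j$ with the same label, with slabs $(Y,Z)$ and $(Y',Z')$ and copies $\psi$ and $\psi'$. We claim that it is impossible for $Y$ to lie strictly below $Y'$ while $Z$ lies strictly above $Z'$. Suppose it does, and write
$$Q_m=Q_{m-1}\cup(Q_{m-1}+2^{m-1}v_m).$$
Map the first half into $A$ by choosing preimages of the points $\psi(q)$, and the second half by choosing preimages of the points $\psi'(q)$. Strict inequalities in the first coordinate are preserved, even between the two halves, because $\psi(q)$ and $\psi'(q)$ lie over the same subslab. Those in the other two coordinates are preserved within each half by $\psi$ and $\psi'$, and between the halves by the positions of the slabs. This is a copy of $Q_m$ in $A$, a contradiction.

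Slabs of equal width are equal or disjoint. So the pairs $(Y,Z)$ with a given label form a chain, and one of them is the largest. By \eqref{corner}, the union $U$ of all parts with this label satisfies $g(\vee U)\le14t_j$. Since $U\subset A$, the definition of $\kappa$ gives $N(U,g)\le b^{(J-j)\kappa+o(1)}$. Summing over the labels and over $j\ge j_0$, everything set aside is covered by
\begin{equation}\label{aside}
b^{\,J\kappa-j_0(\kappa-1)+H2^m+o(1)}
\end{equation}
sets that are $1$-small.

\medskip\noindent\emph{Step 4: the final pieces.}
The pieces of stage $J$ are $1$-small. Widths lie between $1$ and $b^J$, so each of these pieces arose from at most $J/H$ narrowings. A piece has $O(b^4)$ narrowed successors and $b^{1+o(1)}$ other successors. Hence the number of pieces of stage $J$ is at most
\begin{equation}\label{final}
b^{\,3j_0+J+4J/H+o(1)}.
\end{equation}

By \eqref{par}, the exponents in \eqref{aside} and \eqref{final} are both less than $J\kappa$ by a fixed amount. So $N(K)\le K^{\kappa-c}$ for some $c>0$ and all large $K=b^J$. These $K$ form a geometric progression and $N$ is nondecreasing, so this contradicts the definition of $\kappa$.
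\end{proof}

The second bound applies to sets with a hierarchical structure. Let $P\subset\Z^3$ be a finite set in which any two points differ in at least two coordinates. We say that $P$ \emph{has power $s$} if
\begin{equation}\label{power}
\sum_{p\in P}\big(\mu_1(p_1)\mu_2(p_2)\mu_3(p_3)\big)^s\le1
\end{equation}
for all probability measures $\mu_1,\mu_2,\mu_3$ on $\Z$. Inequalities of this kind are used for product sets by Kane and Tao \cite{kt}.

A set $B$ is \emph{divided according to $P$} if it has a partition into parts $B_p$, $p\in P$, at least two of them nonempty, with the following property: if $p_i<p_i'$, then all $i$-th coordinates in $B_p$ are less than all those in $B_{p'}$.

\begin{prop}\label{p5}
Let $1/2\le s<1$, and let $\mathcal P$ be a finite collection of sets of power $s$. Suppose that every finite antichain in $W$ with at least two points can be divided according to a member of $\mathcal P$. Then $\kappa(W)\le3s$.
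\end{prop}

\begin{proof}
Let $A\subset W$ be low for a height function $g<K$. Take the grid of Lemma \ref{l4} with at most $K$ cuts on each axis and $g\le7$ on the cells that meet $A$. Among these cells consider the maximal ones, and choose a point of $A$ in each. The resulting set $A'$ is an antichain, and $N(A,g)\le\#A'$.

For $B\subset A'$, let $n_i(B)$ be the number of cuts on the $i$-th axis that separate points of $B$. A line of cells parallel to an axis contains at most one point of $A'$. Hence
\begin{equation}\label{triv}
\#B\le(n_i(B)+1)(n_j(B)+1)\qquad(i\ne j).
\end{equation}
Fix $s'\in(s,1)$ and put $\Phi(B)=(n_1(B)n_2(B)n_3(B))^{s'}$. We prove by induction on $\#B$ that
$$\#B\le C\Phi(B)\qquad\text{whenever }\Phi(B)>0,$$
with $C$ depending only on $\mathcal P$ and $s'-s$. Together with \eqref{triv} this gives $\#A'\lesssim K^{3s'}$, as required.

Write $n_i=n_i(B)$. If one $n_i$ exceeds the product of the other two, then \eqref{triv} gives $\#B\le4\Phi(B)$. So we may assume that $n_i\le(n_1n_2n_3)^{1/2}\le\Phi(B)$ for all $i$.

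Divide $B$. If some part has the same three numbers $n_i$, discard the other parts, and repeat. In two of the coordinates, a discarded point lies in the first or the last grid interval met by $B$. The discarded points therefore lie on twelve lines of cells, and there are at most $12$ of them. We arrive at a division into parts $B_p$, $p\in P$, none of which has the same three numbers as $B$.

Let $B^*$ be a part with the largest value of $\Phi$. If $\Phi(B^*)=0$, then by \eqref{triv} each part has at most $1+\max_in_i\le2\Phi(B)$ points, and we are done. Otherwise let
$$d=\max_i\,(n_i-n_i(B^*))\ge1,$$
and let $i$ attain the maximum. Any other part is separated from $B^*$ in two coordinates, and has at most $d$ cuts in each of these. If such a part has $\Phi=0$, it has at most $2d$ points by \eqref{triv}.

For each coordinate $l$, the sets $\bigcup_{p_l=a}B_p$ occupy disjoint intervals of the $l$-th axis as $a$ varies, so their numbers of cuts add up to at most $n_l$. Thus \eqref{power} gives $\sum_p\Phi(B_p)^{s/s'}\le\Phi(B)^{s/s'}$, and
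$$\sum_p\Phi(B_p)\le\Phi(B)^{s/s'}\Phi(B^*)^{1-s/s'}\le\Phi(B)\Big(1-\frac d{n_i}\Big)^{s'-s}\le\Phi(B)-(s'-s)d.$$
By induction,
$$\#B\le12+2d\,\#P+C\Phi(B)-C(s'-s)d.$$
This is at most $C\Phi(B)$ if $C$ is large enough.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We begin with Theorem \ref{t2}(a), which also supplies the upper bound for $\alpha_*$.

\begin{proof}[Proof of Theorem \ref{t2}\textup{(a)}]
Let $\omega_j=100^j$. Let $\B$ consist of all translates and dilates of the boxes with side lengths $2^{-q_i}$, where $q\in Q^\omega$. Its spectrum is $W=Q^\omega+\Z(1,1,1)$. Since $W$ contains a copy of every $Q_m$, Lemma \ref{l3} gives $\alpha(\B)\ge\alpha_*$.

Let $B\subset W$ be a finite antichain with at least two points. Write each point as $q+n(1,1,1)$ with $q\in Q^\omega$. The points $q$ are distinct. Let $j$ be the highest place in which their digits do not all agree, and split $B$ into $B_0$ and $B_1$ according to $\epsilon_j$. Put $e=\sum_{l<j}\omega_l\le\omega_j/99$.

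For two points in the same part, the vectors $q$ differ by at most $e$ in each coordinate. The points are incomparable, so their integers $n$ also differ by at most $e$. Each part therefore has diameter at most $2e$ in each coordinate. It follows that, for some integer $n$, all differences of a point of $B_1$ and a point of $B_0$ lie within $5e$, in each coordinate, of
$$\omega_jv_j+n(1,1,1).$$
The coordinates of this vector are $n-\omega_j$, $n$ and $n+\omega_j$ in some order. At least two of them have absolute value at least $\omega_j/2>5e$.

So $B$ is divided according to a set $\{0,v\}$, where $v\in\{0,\pm1\}^3$ has exactly two nonzero entries. Such sets have power $1/2$ by the Cauchy--Schwarz inequality. Propositions \ref{p5} and \ref{p3} give $\alpha(\B)\le3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In case (i), Dilworth's theorem splits every finite subset of $W$ into a bounded number of chains. Dyadic boxes whose shapes lie in one chain are nested or disjoint. This gives weak type $(1,1)$.

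In case (ii), Propositions \ref{p4} and \ref{p3} give $\alpha(W)\le\kappa(W)\le1$, which is the upper bound. For the lower bound, Ramsey's theorem yields arbitrarily long sequences in antichains of $W$ along which each coordinate is strictly monotone or constant. One coordinate must increase and another must decrease. Keep every $k$-th term. Then Lemma \ref{l1} applies, up to a permutation of the coordinates, to $P_k=\{(j,-j,0):0\le j\le k\}$. Lemma \ref{l2} shows that every weak type $\phi$ satisfies $\phi(t)\gtrsim t\log t$ for large $t$.

Case (iii) is Lemma \ref{l3}, since $\B_*$ has spectrum $Q$ and $\omega_j=2^{j-1}$ is admissible. The same lemma with $W=Q$ gives $\alpha_*\ge\alpha_0$, and Theorem \ref{t2}(a) gives $\alpha_*\le3/2$.
\end{proof}

For Theorem \ref{t2}(b) we use Young's inequality on $\Z$ and its stability. Let $\mu_1,\mu_2,\mu_3$ be probability measures on $\Z$, and let $\sigma\in\Z$. Then
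\begin{equation}\label{young}
\sum_{p_1+p_2+p_3=\sigma}\big(\mu_1(p_1)\mu_2(p_2)\mu_3(p_3)\big)^{2/3}\le1.
\end{equation}
Moreover, for each $\theta_0>0$ there is $c_0>0$ such that the sum is at most $1-c_0$ unless every $\mu_i$ has an atom of mass at least $1-\theta_0$. This goes back to Fournier \cite{fournier}; see also \cite[Proposition 5.4]{et}, and \cite[Theorem 1.1]{cc} for the form used here. We take $\theta_0=10^{-5}$.

\begin{proof}[Proof of Theorem \ref{t2}\textup{(b)}]
Let $0<\eta<\delta<\delta_0$, where $\delta_0\le1/5$ will be chosen below. Put $s=(2-\delta+\eta)/3$ and $D=\lceil4/\delta\rceil$. For a large integer $b$, form $P$ by keeping each point of
$$\{p\in\{0,\dots,b-1\}^3:p_1+p_2+p_3=b-1\}$$
independently with probability $\rho=b^{-\delta}$. With probability tending to one, $\#P\ge b^{2-\delta}/4$ and the following two bounds hold for all nonempty $X_i\subset\{0,\dots,b-1\}$, where $n_i=\#X_i$ and $e=\#(P\cap(X_1\times X_2\times X_3))$:
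\begin{align}
e&\le C(\log b)(n_1n_2n_3)^{(2-\delta)/3},\label{r1}\\
e&\le D(n_1+n_2+n_3)\qquad\text{if all }n_i\le b^{\delta/4}.\label{r2}
\end{align}

To check \eqref{r1}, assume $n_1\le n_2\le n_3$. Always $e\le n_1n_2$, which suffices if $n_3>n_1n_2$. Otherwise $n_3\le(n_1n_2n_3)^{1/2}$. There are at most $b^{3n_3}$ choices of sets of the given sizes, so Chernoff's inequality and a union bound give $e\le6\rho n_1n_2+5n_3\log_2b$. This implies \eqref{r1}, because $n_1n_2n_3\le b^3$. The probability that \eqref{r2} fails is at most
$$\sum_{1\le n\le3b^{\delta/4}}(3b)^n\binom{n^2}{Dn}\rho^{Dn}\le\sum_{n\ge1}(3\cdot9^Db^{-2})^n=o(1).$$

Fix such a set $P$. We show that it has power $s$. Let $S(s)$ be the sum in \eqref{power}. Let $S'(s)$ be the part in which all three masses $\mu_i(p_i)$ are at least $b^{-\delta/4}$.

The set where $\mu_i\in(2^{-l_i-1},2^{-l_i}]$ has at most $2^{l_i+1}$ points. By \eqref{r1}, each triple of levels contributes $O(2^{-(l_1+l_2+l_3)\eta/3}\log b)$ to $S(s)$. Hence $S(s)-S'(s)=o(1)$ as $b\to\infty$, uniformly in the measures.

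By \eqref{r2}, every nonempty collection of points counted in $S'$ has a coordinate value, on one of the three axes, that is taken by at least one and at most $3D$ of its points. Removing these points and repeating, we assign each point to one of its coordinates so that no value on an axis receives more than $3D$ points. Any two coordinates determine a point of $P$, so the Cauchy--Schwarz inequality gives $S'(1/2)\le3\sqrt{3D}$. By H\"older's inequality, with $\vartheta=2(\delta-\eta)$,
$$S'(s)\le S'(2/3)^{1-\vartheta}\,(3\sqrt{3D})^{\vartheta}.$$
The last factor tends to $1$ as $\delta\to0$. By \eqref{young} and its stability, we can fix $\delta_0$ so that the following holds for large $b$. We always have $S(s)\le2$, and $S(s)\le1$ unless every $\mu_i$ has an atom of mass at least $1-\theta_0$.

In the remaining case, let $p^*\in\Z^3$ give the positions of these atoms, and let $1-\theta$ be the least of their masses. We sort the points of $P$ by the number of coordinates they share with $p^*$.
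\begin{itemize}
\item Those sharing none contribute at most $2\theta^{3s}$, by homogeneity and the bound $S(s)\le2$.
\item Those sharing exactly one contribute at most $3\theta^{2s}$, by the Cauchy--Schwarz inequality, since $2s\ge1$.
\item Those sharing two or more contribute at most $(1-\theta)^s\le1-\theta/2$ if $p^*$ lies in the plane of $P$, and at most $3\theta^s$ otherwise.
\end{itemize}
Since $s\ge3/5$ and $\theta\le10^{-5}$, the total is at most $1$. So $P$ has power $s$.

Translate $P$ so that it contains $0$, and let $W$ be the set of all finite sums $\sum_{j\ge0}b^jp^{(j)}$ with $p^{(j)}\in P$. Any finite subset of $W$ with at least two points is divided according to $P$ by the highest place in which the digits do not all agree. So $\alpha(W)\le3s$ by Propositions \ref{p5} and \ref{p3}.

The sums with $m$ digits give $(\#P)^m$ points of the plane $w_1+w_2+w_3=0$ in a cube of side $b^m$. So $\alpha(W)\ge\log\#P/\log b$ by Lemma \ref{l2}. Therefore
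$$2-\delta-\frac{\log4}{\log b}\le\alpha(W)\le2-\delta+\eta.$$
Since $\eta$ may be arbitrarily small and $b$ arbitrarily large, $2-\delta$ is a limit of critical exponents.
\end{proof}

\end{document}
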